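\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Bb}{\mathcal B_b}
\newcommand{\Mb}{\overline M}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal deviation inequalities and moderate deviations for BMC]{Optimal deviation inequalities and moderate deviations in the whole range for bifurcating Markov chains, with application}
\author{Claude}
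\date{Autonomous unpublished manuscript}

\begin{abstract}
We study empirical means of bounded functions of a bifurcating Markov chain whose random lineage is uniformly ergodic with rate $\alpha$. First, we bound the probability that a mean over $n$ individuals deviates by $\delta$ by $2\exp(-cn\psi_\alpha(\delta))$, with an explicit $\psi_\alpha$ which is optimal for every $\alpha\in(0,1)$. Next, we remove all restrictions on the speed from the moderate deviation principle of Bitseki Penda, Djellout and Guillin. We then treat functions which are not martingale increments, at all scales between the typical fluctuations and the large deviations. For $2\alpha^2\le1$ the rate function is quadratic, with a scale-dependent logarithm in the speed when $2\alpha^2=1$. For $2\alpha^2>1$ it is a higher power, which can carry a log-periodic factor, and we give a necessary and sufficient condition for one rate to hold uniformly in the initial state. The results are applied to bifurcating autoregressive processes with bounded noise.
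\end{abstract}

\maketitle

\section{Introduction}

A bifurcating Markov chain (BMC) describes a trait which each mother passes on, with random changes, to her two daughters. Guyon \cite{Guyon} developed the theory in order to test for aging in \emph{E.~coli}. Bitseki Penda, Djellout and Guillin \cite{BDG} proved exponential deviation inequalities and a moderate deviation principle (MDP) for these chains. Both results weaken when the trait mixes slowly along a lineage. In this paper we find the true order of the deviation probabilities and describe the moderate deviations at every scale.

\subsection{The model}

The individuals are the positive integers, and $i$ is the mother of $2i$ and $2i+1$. We write $\G_r=\{2^r,\dots,2^{r+1}-1\}$ for generation $r$, $\T_r=\G_0\cup\dots\cup\G_r$, $\T_{-1}=\emptyset$ and $r_n=\lfloor\log_2n\rfloor$. The basic example is the first-order bifurcating autoregressive process \cite{CS,Guyon}
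\begin{equation}\label{bar}
X_{2i}=\alpha_0X_i+\beta_0+\eps_{2i},\qquad X_{2i+1}=\alpha_1X_i+\beta_1+\eps_{2i+1},
\end{equation}
where $|\alpha_0|,|\alpha_1|<1$ and the pairs $(\eps_{2i},\eps_{2i+1})$ are i.i.d., centered and independent of $X_1$.

\subsection{Definitions}

Let $P(x,dy,dz)$ be a probability kernel from a measurable space $S$ to $S^2$, and let $Q$ be the average of its two marginals.

\begin{definition}[see \cite{Guyon}]
The process $(X_i)_{i\ge1}$ is a BMC with kernel $P$ and initial law $\nu$ if $X_1$ has law $\nu$ and, given $\F_r=\sigma(X_i,\,i\in\T_r)$, the pairs $(X_{2i},X_{2i+1})$, $i\in\G_r$, are independent with laws $P(X_i,\cdot)$.
\end{definition}

We write $\P_x,\E_x,\Var_x$ when $\nu=\delta_x$, and $(\mu,\varphi)=\int\varphi\,d\mu$. The space $\Bb$ of bounded measurable functions carries the supremum norm $\|\cdot\|$. For $f\in\Bb(S^3)$ let $Pf(x)=\int f(x,y,z)P(x,dy,dz)$. A function on $S$ is regarded as a function of the first coordinate of $S^3$, and then $Pf=f$. With $\Delta_i=(X_i,X_{2i},X_{2i+1})$, set
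\[
M_A(f)=\sum_{i\in A}f(\Delta_i),\qquad \Mb_A(f)=\frac{M_A(f)}{|A|},\qquad M_n^\Pi(f)=\sum_{i=1}^nf(\Delta_{\Pi(i)}),\qquad \Mb{}^\Pi_n(f)=\frac{M^\Pi_n(f)}n .
\]
Here $\Pi$ permutes each generation uniformly at random, independently of $X$. The symbol $\A_r$ stands either for $\G_r$ throughout or for $\T_r$ throughout.

The paper \cite{BDG} uses two ergodicity hypotheses, each involving a probability $\mu$ and a rate $\alpha\in(0,1)$.
\begin{itemize}
\item[(H1)] There is a vector space $F\subset L^1(\nu)\cap L^1(\mu)$, containing the constants and stable under squaring and under $(\varphi,\varphi')\mapsto P(\varphi\otimes\varphi')$, such that each $\varphi\in F$ satisfies $|Q^k\varphi-(\mu,\varphi)|\le\alpha^kg$ for some $g\in F$ and all $k$.
\item[(H2)] $\|Q^k\varphi-(\mu,\varphi)\|=O(\alpha^k)$ for every $\varphi\in\Bb(S)$.
\end{itemize}
It is convenient to split (H2) into a condition on the chain and a condition on the test function.
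\begin{itemize}
\item[(U)] $\tau_k:=\sup_{\|\varphi\|\le1}\|Q^k\varphi-(\mu,\varphi)\|\to0$.
\item[(R$_\alpha$)] $\|Q^kPf\|\le c_0\alpha^k$ for some $c_0$ and all $k\ge0$.
\end{itemize}
Hypothesis (H2) implies (U), by the uniform boundedness principle. It also implies (R$_\alpha$) for every $f\in\Bb(S^3)$ with $(\mu,Pf)=0$.

\subsection{Objectives}

Let $\gamma=\log2/\log(1/\alpha)$, so that $\gamma>2$ exactly when $2\alpha^2>1$. For $0<\delta\le1$ put
\begin{equation}\label{psi}
\psi_\alpha(\delta)=\begin{cases}\delta^2,&2\alpha^2<1,\\ \delta^2/\log_2(2/\delta^2),&2\alpha^2=1,\\ \delta^\gamma,&2\alpha^2>1.\end{cases}
\end{equation}
Under (H2), Theorems 3.1 and 3.2 of \cite{BDG} bound the probability that a mean over $n$ individuals exceeds $\delta$. In the three cases of \eqref{psi}, the exponents are of order $n\delta^2$, $n\delta^2/\log n$ and $n^{2/\gamma}\delta^2$. Theorem 3.5 of \cite{BDG} is an MDP for $M_n^\Pi(f)/b_n$ when $Pf=0$. It requires, respectively, $b_n=o(n)$, $b_n=o(n/\log n)$ and $b_n=o(n^{1/2+1/\gamma})$.

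The same three exponents appear in the concentration inequalities of \cite{BEG}, which hold under a Wasserstein contraction. Bernstein inequalities for small $\alpha$ are proved in \cite{BHO}. Higher-order autoregressions with unbounded noise are studied in \cite{BDj}, again with restricted speeds. For functions of one individual, Bitseki Penda and Delmas \cite{BDe} proved that the fluctuations have three regimes. Bitseki Penda and Gackou \cite{BG} obtained an MDP for such functions when $2\alpha^2\le1$, under conditions on the speed which depend on $\alpha$. They do not treat $2\alpha^2>1$, and we know of no MDP for general bounded functions in that case.

We prove the following.
\begin{itemize}
\item The deviation inequalities hold with exponent $n\psi_\alpha(\delta)$, which is linear in $n$ for every $\alpha$ (Theorem \ref{dev}). This is optimal for every $\alpha$ (Proposition \ref{opt}).
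\item When $Pf=0$, the MDP holds for all $\sqrt n\ll b_n\ll n$, under a hypothesis weaker than (H2) (Theorem \ref{mart}). Under (H1) alone it can fail at any prescribed scale $b_n\gg\sqrt{n\log n}$ (Proposition \ref{counter}).
\item For general bounded $f$, we obtain the moderate deviations in the three regimes, at all scales $\delta\to0$ with $n\psi_\alpha(\delta)\to\infty$ (Theorems \ref{gauss} and \ref{super}).
\end{itemize}

Our martingale decomposition is the one behind the successive conditionings of \cite{BDG}. We stop it at a depth which depends on $\delta$, instead of running it up to the root. The reduction of a martingale MDP to an estimate on the bracket is classical \cite{Dembo}. Stretched exponents with periodic corrections are known for the tail of the limit of a Galton--Watson process with bounded offspring \cite{Harris,BB,Jones}, and Theorem \ref{super} is a counterpart of those results. The dual power singularity occurs in the free energy of the Ising model on a Cayley tree \cite{MZ}. Large deviations at fixed $\delta$, for finite $S$, are treated in \cite{BLW}.

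We say that $(Z_n)$ satisfies the MDP with speed $v_n\to\infty$ and rate function $J$ if, for every Borel set $A$,
\[
-\inf_{A^\circ}J\le\liminf v_n^{-1}\log\P(Z_n\in A)\le\limsup v_n^{-1}\log\P(Z_n\in A)\le-\inf_{\overline A}J .
\]
When $\sigma=0$, the function $x^2/(2\sigma^2)$ is read as $0$ at the origin and $+\infty$ elsewhere.

Section \ref{s2} contains the deviation inequalities and the case $Pf=0$. Section \ref{s3} treats general functions, and Section \ref{s4} treats the model \eqref{bar}. The longer proofs are in Appendix \ref{appA}, and the classical results we use are stated in Appendix \ref{appB}.

\section{Exponential deviation inequalities for BMC and consequences}\label{s2}

\subsection{Exponential deviation inequalities}

\begin{theorem}\label{dev}
Let $f\in\Bb(S^3)$ satisfy $\|f\|\le1$ and \textup{(R$_\alpha$)}. There is $c=c(\alpha,c_0)>0$ such that, for every initial law and all $\delta\in(0,1]$, $r\ge0$ and $n\ge1$,
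\[
\P\big(|\Mb_{\A_r}(f)|\ge\delta\big)\le2e^{-c|\A_r|\psi_\alpha(\delta)},\qquad
\P\big(|\Mb{}^\Pi_n(f)|\ge\delta\big)\le2e^{-cn\psi_\alpha(\delta)} .
\]
\end{theorem}

The proof is in Section \ref{pdev}. For $2\alpha^2>1$, the exponent $n\delta^\gamma$ is the exponent of \cite{BDG} raised to the power $\gamma/2>1$.

\subsection{Moderate deviation principle for martingale functionals}

We use a drift condition of Donsker--Varadhan type. It always holds with $V=0$.
\begin{itemize}
\item[(H3)] There are a measurable $V:S\to[0,\infty)$ and $c_V\ge0$ such that $(\nu,e^V)<\infty$ and $\int e^{V(y)+V(z)}P(x,dy,dz)\le e^{V(x)+c_V}$ for all $x$.
\end{itemize}

\begin{theorem}\label{mart}
Assume \textup{(H3)}. Let $f\in\Bb(S^3)$ with $Pf=0$. Suppose that $Q^k(Pf^2)$ converges to a constant $\sigma^2$, uniformly on each set $\{V\le A\}$. If $b_n/\sqrt n\to\infty$ and $b_n/n\to0$, then
\begin{equation}\label{martlap}
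\frac n{b_n^2}\log\E\exp\Big(\frac{tb_n}nM_n^\Pi(f)\Big)\longrightarrow\frac{\sigma^2t^2}2,\qquad t\in\R,
\end{equation}
and $M^\Pi_n(f)/b_n$ satisfies the MDP with speed $b_n^2/n$ and rate function $x^2/(2\sigma^2)$.
\end{theorem}

The proof is in Section \ref{pmart}.

\begin{remark}
With $V=0$, this gives Theorem 3.5 of \cite{BDG} in the whole range and for every $\alpha$. The theorem also covers chains which are not uniformly ergodic. An example is \eqref{bar} with Gaussian noise, deterministic $X_1$ and $\alpha_0^2+\alpha_1^2<1$, where one takes $V(x)=\epsilon x^2$ with $\epsilon$ small.
\end{remark}

Under (H1), Theorem 2.15 of \cite{BDG} gives the MDP for $b_n=o(\sqrt{n\log n})$. Remark 3.4 there raises the possibility of extending the exponential results to bounded functions of geometrically ergodic chains. Hypothesis (H1) alone does not allow this.

\begin{prop}\label{counter}
Let $b_n/n\to0$ and $b_n^2/(n\log n)\to\infty$. There are a BMC satisfying \textup{(H1)} for every $\alpha$, and a bounded $f$ with $Pf=0$ and $(\mu,Pf^2)=1$, such that $M_n^\Pi(f)/b_n$ does not satisfy the MDP with speed $b_n^2/n$ and rate function $x^2/2$.
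\end{prop}

\begin{proof}
Let $v_r=b_n^2/n$ for $n=|\T_r|$, so that $v_r/r\to\infty$. Take $X_i=(H_i,\eps_i)$, where the $\eps_i$ are independent uniform signs, independent of $H_1$, and $H_{2i}=H_{2i+1}=(H_i-1)_+$. Let $\P(H_1=r+1)$ be proportional to $\exp(-\sqrt{rv_r})$ for $r\ge0$. Then $H_1$ has all exponential moments.

Let $F$ consist of the functions which grow at most exponentially in $h$, and let $\mu$ be the law of $(0,\eps_1)$. Since $Q^k\varphi(h,\cdot)=(\mu,\varphi)$ for $k>h$, (H1) holds for every $\alpha$.

Put $f(\Delta_i)=(1+\mathbf 1_{H_i\ge1})\eps_{2i}$. On $\{H_1=r+1\}$, the sum $M_{\T_r}(f)$ is twice a sum of $|\T_r|$ independent signs. By the MDP for such sums,
\[
\log\P\big(M_{\T_r}(f)\ge b_{|\T_r|}\big)\ge-\sqrt{rv_r}-\big(\tfrac18+o(1)\big)v_r=-\big(\tfrac18+o(1)\big)v_r .
\]
The rate function $x^2/2$ would give $-(\frac12+o(1))v_r$.
\end{proof}

\section{Moderate deviations for general functionals}\label{s3}

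In this section we assume (U), fix $f\in\Bb(S^3)$, and set
\[
\sigma_k^2=\frac1{|\A_k|}\int\Var_x\big(M_{\A_k}(f)\big)\,\mu(dx).
\]
A positive sequence $(\delta_r)$ is called \emph{admissible} if
\[
\delta_r\to0\qquad\text{and}\qquad v_r:=|\A_r|\,\psi_\alpha(\delta_r)\to\infty .
\]
With $n=|\A_r|$, the second condition says that $\delta_r$ is large compared with $n^{-1/2}$, $(n^{-1}\log n)^{1/2}$ or $\alpha^r$, respectively. These are the orders of the typical fluctuations \cite{BDe}, so the admissible sequences fill the whole moderate range.

\subsection{The case $2\alpha^2\le1$}

\begin{theorem}\label{gauss}
Assume \textup{(U)} and one of the following conditions.
\begin{itemize}
\item[(a)] $\sum_k2^k\|Q^kPf\|^2<\infty$, which holds under \textup{(R$_\alpha$)} when $2\alpha^2<1$. In this case we take $\psi_\alpha(\delta)=\delta^2$, and $\sigma^2:=\lim\sigma_k^2$ exists and is finite.
\item[(b)] \textup{(R$_\alpha$)} holds with $2\alpha^2=1$, and $\sigma_k^2/k$ has a limit $\sigma^2$.
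\end{itemize}
Then, for every initial law and every admissible sequence, $\Mb_{\A_r}(f)/\delta_r$ satisfies the MDP with speed $v_r$ and rate function $x^2/(2\sigma^2)$.
\end{theorem}

The proof is in Section \ref{pgauss}.

\begin{remark}
The limit in (b) exists under a second spectral gap assumption as in \cite{BDe,BG}, that is, when $2^{k/2}Q^kPf=\sum_j\theta_j^kh_j+o(1)$ uniformly, with finitely many $\theta_j$ of modulus one. Indeed, by \eqref{var} below, $\sigma_k^2/k$ is then a Ces\`aro mean of a trigonometric polynomial, up to $o(1)$.

For $\delta_r=n^{-\theta}$ with $0<\theta<1/2$, the speed in (b) is asymptotic to $n\delta_r^2/(2\theta\log_2n)$. Extrapolating the central limit theorem would give $n\delta_r^2/\log_2n$, which is wrong by the factor $2\theta$.
\end{remark}

\subsection{The case $2\alpha^2>1$}

Let $p=\gamma/(\gamma-1)\in(1,2)$. Then $(2\alpha)^p=2$, $\alpha^\gamma=1/2$ and $(p-1)(\gamma-1)=1$. The influence of the initial state is measured by
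\[
\omega_r(\lambda)=\sup_{x,y\in S}\log\frac{\E_x\exp(\lambda M_{\A_r}(f))}{\E_y\exp(\lambda M_{\A_r}(f))},
\]
and we consider the following condition.
\begin{itemize}
\item[(H4)] $\omega_r(\lambda)=o(2^r|\lambda|^p)$ as $\lambda\to0$ and $2^r|\lambda|^p\to\infty$.
\end{itemize}

\begin{theorem}\label{super}
Assume \textup{(U)} and \textup{(R$_\alpha$)} with $2\alpha^2>1$. Assume also that the rate $\alpha$ is attained, in the sense that $\liminf_k\sigma_k^2/(2\alpha^2)^k>0$.
\begin{itemize}
\item[(a)] There are $c,C>0$ such that, for every admissible sequence, all large $r$ and every initial law,
\[
e^{-C|\A_r|\delta_r^\gamma}\le\P\big(\pm\Mb_{\A_r}(f)\ge\delta_r\big)\le e^{-c|\A_r|\delta_r^\gamma}.
\]
\item[(b)] The limit $\Lambda(\lambda)=\lim_r|\A_r|^{-1}\sup_x\log\E_xe^{\lambda M_{\A_r}(f)}$ exists. Its Legendre transform $I$ satisfies $I(y)\asymp|y|^\gamma$ near $0$. Under \textup{(H4)}, for every admissible sequence and uniformly in the initial law,
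\begin{equation}\label{exact}
\log\P\big(\pm\Mb_{\A_r}(f)\ge\delta_r\big)\sim-|\A_r|\,I(\pm\delta_r).
\end{equation}
Conversely, if this statement holds with some function in place of $I$, then \textup{(H4)} holds.
\item[(c)] Assume \textup{(H4)} and that $\alpha^{-k}Q^kPf$ converges uniformly. Then $J(x)=\lim_k2^kI(\alpha^kx)$ exists and is convex, $J(x)\asymp|x|^\gamma$, $J(\alpha x)=J(x)/2$, and $I(y)\sim J(y)$ as $y\to0$. For all integers $k_r\to\infty$ with $r-k_r\to\infty$, the sequence $\alpha^{-k_r}\Mb_{\A_r}(f)$ satisfies the MDP with speed $|\A_r|2^{-k_r}$ and rate function $J$.
\end{itemize}
\end{theorem}

The proof is in Section \ref{psuper}. Proposition \ref{opt} shows that (H2) does not imply (H4), and that $J$ need not be a pure power. The next result gives conditions for (H4) which can be checked on the kernel.

\begin{prop}\label{suff}
Let $2\alpha^2>1$. Condition \textup{(H4)} holds in each of the following cases:
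\begin{itemize}
\item[(i)] $P(x,\cdot)\le CP(y,\cdot)$ for all $x,y$;
\item[(ii)] $S$ is finite, $P(x,\cdot)=Q(x,\cdot)^{\otimes2}$, and $Q$ is irreducible and aperiodic;
\item[(iii)] for all $x,y,r$, the chains started from $x$ and $y$ can be coupled so that their sums $M_{\A_r}(f)$ differ by at most $C(2\alpha)^r$.
\end{itemize}
\end{prop}

\begin{proof}
In cases (i) and (ii) there are $L$ and $C$ such that
\[
\E_x\prod_{i\in\G_L}\phi(X_i)\le C\,\E_y\prod_{i\in\G_L}\phi(X_i)
\]
for all $x,y$ and all bounded $\phi\ge0$. In case (i), take $L=1$. In case (ii), take $L$ with $Q^L>0$. Then, with probability bounded below, all of $\G_L$ sits at a given maximizer of $\phi$. Choosing $\phi(z)=\E_z\exp(\lambda M_{\A_{r-L}}(f))$ gives $\omega_r(\lambda)\le\log C+2^{L+1}|\lambda|\|f\|$ for $r\ge L$.

In case (iii), $\omega_r(\lambda)\le C|\lambda|(2\alpha)^r=C(2^r|\lambda|^p)^{1/p}$, and $p>1$.
\end{proof}

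\begin{remark}
When (H4) fails, we obtain only the order (a) for a given initial law, and not an exact rate. We also do not treat unbounded $f$, or the MDP for $\Mb{}^\Pi_n(f)$ when $Pf\ne0$.
\end{remark}

\section{Application: first-order bifurcating autoregressive processes}\label{s4}

We consider \eqref{bar} with $X_1$ and the noise bounded, and with an invertible noise covariance matrix $\Gamma$. We take for $S$ a compact interval which the chain does not leave. The operator $Q$ multiplies Lipschitz constants by at most $(|\alpha_0|+|\alpha_1|)/2<1$. Hence $Q$ has a unique invariant law $\mu$, and $Q^k\varphi\to(\mu,\varphi)$ uniformly and geometrically fast for Lipschitz $\varphi$.

\subsection{The least squares estimator}

Let $\hat\theta^r$ be the least squares estimator of $\theta=(\alpha_0,\beta_0,\alpha_1,\beta_1)^t$ based on $(\Delta_i,\,i\in\T_r)$, set to $0$ if it is not unique. Put $u(x)=(x,1)^t$ and $\Sigma=(\mu,uu^t)$. This matrix is invertible because $\mu$ is not a point mass. The following result removes the dependence on $\alpha_0,\alpha_1$ from the orders and the ranges in \cite[Section 4.2]{BDG}.

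\begin{prop}
For all $\alpha_0,\alpha_1\in(-1,1)$ there are $c,C>0$ such that
\[
\P(|\hat\theta^r-\theta|\ge\delta)\le Ce^{-c|\T_r|\delta^2},\qquad r\ge0,\quad 0<\delta\le1 .
\]
If $\delta_r\to0$ and $|\T_r|\delta_r^2\to\infty$, then $(\hat\theta^r-\theta)/\delta_r$ satisfies the MDP on $\R^4$ with speed $|\T_r|\delta_r^2$ and rate function $\frac12x^t(\Gamma^{-1}\otimes\Sigma)x$.
\end{prop}

\begin{proof}
Let $\Sigma_r=\Mb_{\T_r}(uu^t)$ and $\Phi(\Delta_i)=(\eps_{2i},\eps_{2i+1})^t\otimes u(X_i)$. When $\Sigma_r$ is invertible,
\[
\hat\theta^r-\theta=(\mathrm{Id}_2\otimes\Sigma_r^{-1})\,\Mb_{\T_r}(\Phi).
\]
Theorem \ref{dev} gives $\P(|\Sigma_r-\Sigma|\ge\epsilon)\le Ce^{-c(\epsilon)|\T_r|}$. Since $P\Phi=0$, the entries of $\Phi$ satisfy (R$_{1/2}$), and the same theorem gives $\P(|\Mb_{\T_r}(\Phi)|\ge\delta)\le Ce^{-c|\T_r|\delta^2}$. The first claim follows.

These two bounds also show that replacing $\Sigma_r$ by $\Sigma$ gives an exponentially equivalent sequence at any speed $o(|\T_r|)$. Finally, $P(\Phi\Phi^t)=\Gamma\otimes uu^t$ is Lipschitz. Apply \eqref{martlap}, with $V=0$, to each linear combination of the entries of $(\mathrm{Id}_2\otimes\Sigma^{-1})\Phi$. Theorem \ref{GE} then yields the MDP with covariance $\Gamma\otimes\Sigma^{-1}$.
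\end{proof}

\subsection{Optimality of the results}

Let $\alpha_0=\alpha_1=\alpha\in(0,1)$ and $\beta_0=\beta_1=0$. Let the $\eps_i$ be independent and uniform on $[-1,1]$, and let $f(x)=x$.

\begin{prop}\label{opt}
This chain satisfies \textup{(H2)} with rate $\alpha$, and the following hold.
\begin{itemize}
\item[(i)] For every $\alpha$ and every admissible sequence, $-\log\P(\Mb_{\A_r}(f)\ge\delta_r)\asymp|\A_r|\psi_\alpha(\delta_r)$. Thus the exponent in Theorem \ref{dev} cannot be improved.
\item[(ii)] If $2\alpha^2>1$ and $\A_r=\G_r$, then Theorem \ref{super}(c) applies and $J(x)/|x|^\gamma$ is not constant.
\item[(iii)] If $2\alpha^2>1$ and $\A_r=\G_r$, there is an extension of this chain which satisfies \textup{(H2)} and the assumptions of Theorem \ref{super}(a), but not \textup{(H4)}.
\end{itemize}
\end{prop}

\begin{proof}
For $k\ge1$, the law $Q^k(x,\cdot)$ is that of $\alpha^kx$ plus a variable which has an independent uniform summand. Hence $|Q^k\varphi(x)-Q^k\varphi(y)|\le\alpha^k|x-y|\,\|\varphi\|$, which gives (H2).

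(i) Let $e_\ell=(2\alpha)^\ell$ if $\A_r=\G_r$, and $e_\ell=\sum_{j\le\ell}(2\alpha)^j$ if $\A_r=\T_r$. Then
\begin{equation}\label{lin}
M_{\A_r}(f)=e_rX_1+\sum_{\ell=0}^{r-1}e_\ell\sum_{i\in\G_{r-\ell}}\eps_i,\qquad |\A_k|\sigma_k^2=\frac13\sum_{\ell<k}2^{k-\ell}e_\ell^2 .
\end{equation}
In the three regimes respectively, $\sigma_k^2$, $\sigma_k^2/k$ and $\sigma_k^2/(2\alpha^2)^k$ have positive limits. Theorems \ref{gauss} and \ref{super}(a) apply.

(ii) We have $Qf=\alpha f$, and \eqref{lin} gives the coupling of Proposition \ref{suff}(iii). Let $\chi(u)=\log(\sinh u/u)$. By \eqref{lin}, $\Lambda(\lambda)=\sum_{\ell\ge0}2^{-\ell}\chi((2\alpha)^\ell\lambda)$. So $J$ is the Legendre transform of the even function
\[
\Lambda_0(t)=\lim_k2^k\Lambda((2\alpha)^{-k}t)=\sum_{\ell\in\mathbb Z}2^{-\ell}\chi((2\alpha)^\ell t).
\]
The function $t^{-p}\Lambda_0(t)$ is periodic in $\log t$, with period $\log(2\alpha)$. Put $s=p+2\pi im/\log(2\alpha)$. Since $\chi(u)=\sum_{j\ge1}\log(1+u^2/(\pi j)^2)$, its $m$th Fourier coefficient is
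\[
\frac1{\log(2\alpha)}\int_0^\infty\chi(u)u^{-s-1}du=\frac{\pi^{1-s}\zeta(s)}{s\sin(\pi s/2)\log(2\alpha)} .
\]
This is nonzero for every $m$, because $\operatorname{Re}s>1$. Hence neither $\Lambda_0$ nor $J$ is a pure power.

(iii) Add an independent component $Y_i\in\{0,1\}$. The daughters of a $0$ are $0$, and each daughter of a $1$ is independently a $1$ with probability $\alpha$. Take $f(x,y)=x+y$. Then (H2) holds, $Qf=\alpha f$, and $\sigma_k^2$ is unchanged because $y=0$ under $\mu$.

Let $\lambda=(2\alpha)^{-k}$ with $k\le r$, so that $2^r\lambda^p=2^{r-k}$. Starting from $Y_1=1$, all of $\G_{r-k}$ has $Y_i=1$ with probability at least $(\alpha^2)^{2^{r-k}}\ge2^{-2^{r-k}}$. Given this event, $\lambda\sum_{i\in\G_r}Y_i$ has mean $2^{r-k}$. We compare the initial states $(0,1)$ and $(0,0)$ and use Jensen's inequality. This gives $\omega_r(\lambda)\ge(1-\log2)2^{r-k}$, which contradicts (H4).
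\end{proof}

\appendix

\section{Proofs of the main theorems}\label{appA}

By scaling we assume $\|f\|\le1$. We write $N_r=M_{\A_r}(f)$, and we set $\kappa=0$ if $\A_r=\G_r$ and $\kappa=1$ if $\A_r=\T_r$. The constants $c,C>0$ may change from line to line.

\subsection{Two decompositions}

Let $N_k^{(i)}$ be the sum $N_k$ computed in the subtree rooted at $i$. For $0\le j\le r$,
\begin{equation}\label{branch}
N_r=\sum_{i\in\G_j}N^{(i)}_{r-j}+\kappa M_{\T_{j-1}}(f),\qquad|M_{\T_{j-1}}(f)|\le2^j .
\end{equation}
Given $\F_j$, the variables $N_{r-j}^{(i)}$ are independent, and each has the law of $N_{r-j}$ under $\P_{X_i}$. We also recall that $\E_xM_{\G_q}(\varphi)=2^qQ^q\varphi(x)$ for $\varphi\in\Bb(S)$.

For the second decomposition, put $f_0=f$, $f_\ell=\kappa f$ for $\ell\ge1$, and $g_{-1}=0$. Define
\[
g_\ell=Pf_\ell+2Qg_{\ell-1},\qquad d_\ell(x,y,z)=f_\ell(x,y,z)+g_{\ell-1}(y)+g_{\ell-1}(z)-g_\ell(x).
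\]
Then $Pd_\ell=0$, and $g_\ell=2^\ell Q^\ell Pf+\kappa\sum_{j<\ell}2^jQ^jPf$. The terms in $g$ telescope, so for $0\le k\le r$
\begin{equation}\label{dec}
N_r=D_{r,k}+R_{r,k},\qquad D_{r,k}=\sum_{\ell=0}^kM_{\G_{r-\ell}}(d_\ell),\qquad R_{r,k}=M_{\G_{r-k}}(g_k)+\kappa M_{\T_{r-k-1}}(f).
\end{equation}
With $a_\ell=1+\|g_\ell\|+2\|g_{\ell-1}\|$, we have
\begin{equation}\label{bounds}
\|d_\ell\|\le a_\ell,\qquad|R_{r,k}|\le2^{r-k}a_k .
\end{equation}
When the individuals are taken in increasing order, $D_{r,k}$ is a sum of martingale differences. The sum of the squares of their bounds is
\[
w_{r,k}=\sum_{\ell\le k}2^{r-\ell}a_\ell^2 .
\]
Under (R$_\alpha$) with $\alpha>1/2$, we have $a_\ell\le C(2\alpha)^\ell$. Under (U), the law $\mu$ is $Q$-invariant, and \eqref{dec} with $r=k$ gives
\begin{equation}\label{var}
|\A_k|\sigma_k^2=\sum_{\ell\le k}2^{k-\ell}(\mu,Pd_\ell^2).
\end{equation}

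\subsection{Proof of Theorem \ref{dev}}\label{pdev}

We may assume $\alpha>1/2$, since a smaller $\alpha$ can be replaced by $3/5$ without changing $\psi_\alpha$.

\emph{Part 1. The means over $\G_r$ and $\T_r$.} By \eqref{bounds}, $|R_{r,k}|\le C_12^r\alpha^k$ for some $C_1\ge1$. Let $k$ be the least integer with $C_1\alpha^k\le\delta/2$. Then $\alpha^k\asymp\delta$, and in each of the three regimes
\[
\sum_{\ell\le k}(2\alpha^2)^\ell\le C\delta^2/\psi_\alpha(\delta).
\]
In the third regime this uses $(2\alpha^2)^k=(\alpha^k)^{2-\gamma}$. If $k\le r$, then $w_{r,k}\le C2^r\delta^2/\psi_\alpha(\delta)$, and Lemma \ref{AH} gives
\[
\P(|N_r|\ge2^r\delta)\le\P(|D_{r,k}|\ge2^{r-1}\delta)\le2e^{-c2^r\psi_\alpha(\delta)} .
\]
If $k>r$, then $\delta<2C_1\alpha^r$, so $2^r\psi_\alpha(\delta)\le C$. The same bound is then trivial for $c$ small enough. We conclude since $2^r\le|\A_r|\le2^{r+1}$.

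\emph{Part 2. The mean $\Mb{}^\Pi_n(f)$.} Let $n\ge2$, $r=r_n$ and $m=n-|\T_{r-1}|$. Then
\begin{equation}\label{perm}
\Mb{}^\Pi_n(f)=\frac{n-m}n\,\Mb_{\T_{r-1}}(f)+\frac mn\,\Mb_{\G_r}(f)+\frac Zn .
\end{equation}
Given $X$, the variable $Z$ is the centered sum of a sample of size $m\le n$, drawn without replacement from numbers in $[-1,1]$. By Lemma \ref{AH}, $\P(|Z|\ge n\delta/2)\le2e^{-n\delta^2/8}$. Both $|\T_{r-1}|$ and $|\G_r|$ are at least $n/3$, so Part 1 gives the bound $6e^{-cn\psi_\alpha(\delta)}$. Finally, $\min(1,6e^{-y})\le2e^{-y/3}$. \qed

\subsection{A lemma on martingales}

In the next lemma, all the objects depend on an index which tends to infinity.

\begin{lemma}\label{lap}
Let $D=\sum_j\xi_j$ be a finite sum of martingale differences for a filtration $(\mathcal H_j)$, with deterministic bounds $|\xi_j|\le c_j$. Put $B=\sum_j\E[\xi_j^2\mid\mathcal H_{j-1}]$ and $w=\sum_jc_j^2$. Let $\bar B\in[0,w]$ and $\lambda\ne0$ be deterministic. Suppose that $\lambda\max_jc_j\to0$ and that, for each $s\in\R$,
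\begin{equation}\label{br}
\log\E e^{s\lambda^2(B-\bar B)}\le o(\lambda^2w).
\end{equation}
Then $\log\E e^{\lambda D}=\lambda^2\bar B/2+o(\lambda^2w)$.
\end{lemma}

\begin{proof}
Let $\mathcal K(u)=\sum_j\log\E[e^{u\xi_j}\mid\mathcal H_{j-1}]$, so that $\E e^{uD-\mathcal K(u)}=1$. By Taylor's formula, $|\mathcal K(u)-u^2B/2|\le C|u|^3w\max_jc_j$ when $|u|\max_jc_j\le1$. Fix conjugate exponents $\theta,\theta'>1$. H\"older's inequality and \eqref{br} give
\[
\log\E e^{\lambda D}\le\frac1{\theta'}\log\E e^{\theta'\mathcal K(\theta\lambda)/\theta}\le\frac{\theta\lambda^2\bar B}2+o(\lambda^2w).
\]
Applied to $1=\E[e^{\lambda D/\theta}e^{-\mathcal K(\lambda/\theta)}]$, they give
\[
\log\E e^{\lambda D}\ge-\frac\theta{\theta'}\log\E e^{-\theta'\mathcal K(\lambda/\theta)}\ge\frac{\lambda^2\bar B}{2\theta}-o(\lambda^2w).
\]
Let $\theta\downarrow1$ and use $\bar B\le w$.
\end{proof}

\subsection{Proof of Theorem \ref{mart}}\label{pmart}

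\emph{Part 1. The bracket.} Let $\varphi=Pf^2-\sigma^2$, so that $\|\varphi\|\le1$. We show that for each $\delta>0$ there are $c,C$ such that
\begin{equation}\label{lln}
\P(|\Mb{}^\Pi_n(\varphi)|\ge\delta)\le Ce^{-cn}.
\end{equation}
Iterating (H3) gives $\E\exp M_{\G_q}(V)\le(\nu,e^V)e^{c_V2^q}$. Hence $\Mb_{\G_q}(V)\le c_V+1$ outside an event of probability at most $Ce^{-2^q}$.

Put $A=4(c_V+1)/\delta$, and choose $j$ such that $|Q^j\varphi|\le\delta/4$ on $\{V\le A\}$. Outside the exceptional event for $q=r-j$, the proportion of $i\in\G_{r-j}$ with $V(X_i)>A$ is at most $\delta/4$. Therefore $|\Mb_{\G_{r-j}}(Q^j\varphi)|\le\delta/2$.

Given $\F_{r-j}$, the mean $\Mb_{\G_r}(\varphi)$ is an average of $2^{r-j}$ independent variables in $[-1,1]$, and its expectation is $\Mb_{\G_{r-j}}(Q^j\varphi)$. Lemma \ref{AH} gives $\P(|\Mb_{\G_r}(\varphi)|\ge\delta)\le Ce^{-c2^r}$. A bound of the same form holds for $\T_r$, because its last $m$ generations contain all but a proportion $2^{-m}$ of it, for any fixed $m$. Now \eqref{perm} yields \eqref{lln}.

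\emph{Part 2. Conclusion.} The sum $M_n^\Pi(f)$ is a martingale for $\mathcal H_j=\sigma(\Pi,X_1,\Delta_{\Pi(1)},\dots,\Delta_{\Pi(j)})$, with bracket $B=M^\Pi_n(Pf^2)$. Take $c_j=1$, $w=n$, $\bar B=n\sigma^2$ and $\lambda=tb_n/n$ with $t\neq0$. By \eqref{lln},
\[
\E e^{s\lambda^2(B-\bar B)}\le e^{|s|\delta\lambda^2n}+Ce^{(|s|\lambda^2-c)n}.
\]
Since $\lambda\to0$, $\lambda^2n\to\infty$ and $\delta$ is arbitrary, \eqref{br} holds. Lemma \ref{lap} gives \eqref{martlap}, and Theorem \ref{GE} gives the MDP. \qed

\subsection{Proof of Theorem \ref{gauss}}\label{pgauss}

\emph{Part 1. Choice of the depth.} Write $\delta=\delta_r$ and $v=v_r$, fix $t\ne0$, and put
\[
\lambda=t\psi_\alpha(\delta)/\delta,\qquad k=\lceil\log_2(1/\psi_\alpha(\delta))\rceil,\qquad u_\ell=2^{-\ell}a_\ell^2 .
\]
Then $\lambda N_r=tv\Mb_{\A_r}(f)/\delta$, $k\to\infty$, and $2^{r-k}\asymp v\to\infty$.

In case (a), we have
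\[
2^{-\ell/2}\|g_\ell\|\le\sum_{j\le\ell}2^{-(\ell-j)/2}\,2^{j/2}\|Q^jPf\|.
\]
The right-hand side is the convolution of a summable sequence with a square summable one, so $\sum u_\ell<\infty$. By \eqref{var}, $\sigma_k^2$ has a finite limit. Moreover $\lambda^2\asymp2^{-k}$.

In case (b), $u_\ell\le C$, $\delta^2/\psi_\alpha(\delta)\sim k$ and $\lambda^2\asymp2^{-k}/k$.

In both cases it follows, with $w=w_{r,k}$, that
\begin{equation}\label{three}
\epsilon_r:=\lambda^2\sum_{\ell\le k}a_\ell^2\to0,\qquad\lambda^2w=O(v),\qquad|\lambda R_{r,k}|\le2^{r-k}\sqrt{\epsilon_r}=o(v).
\end{equation}

\emph{Part 2. The bracket.} Let $\varphi\in\Bb(S)$ and $j\le q$. Given $\F_{q-j}$, the sum $M_{\G_q}(\varphi)$ consists of $2^{q-j}$ independent blocks bounded by $2^j\|\varphi\|$. Its conditional mean is at most $2^q\|Q^j\varphi\|$ in absolute value. By Lemma \ref{AH},
\begin{equation}\label{block}
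\log\E e^{yM_{\G_q}(\varphi)}\le2^q\big(|y|\,\|Q^j\varphi\|+2^{j-1}y^2\|\varphi\|^2\big),\qquad y\in\R.
\end{equation}
The bracket of $D_{r,k}$ is $B=\sum_{\ell\le k}M_{\G_{r-\ell}}(Pd_\ell^2)$. Let
\[
\bar B=\sum_{\ell\le k}2^{r-\ell}(\mu,Pd_\ell^2),\qquad\varphi_\ell=Pd_\ell^2-(\mu,Pd_\ell^2).
\]
Then $\|\varphi_\ell\|\le a_\ell^2$ and $\|Q^j\varphi_\ell\|\le\tau_ja_\ell^2$. The weights $\pi_\ell=2^{r-\ell}a_\ell^2/w$ add up to one. For $j\le r-k$, H\"older's inequality and \eqref{block} give
\[
\log\E e^{s\lambda^2(B-\bar B)}\le\sum_{\ell\le k}\pi_\ell\log\E\exp\Big(\frac{s\lambda^2}{\pi_\ell}M_{\G_{r-\ell}}(\varphi_\ell)\Big)\le\lambda^2w\,\big(|s|\tau_j+2^{j-1}s^2\epsilon_r\big).
\]
Letting $r\to\infty$ and then $j\to\infty$ proves \eqref{br}.

\emph{Part 3. Conclusion.} By \eqref{var}, $\bar B=2^{r-k}|\A_k|\sigma_k^2=(1+o(1))|\A_r|\sigma_k^2$. Lemma \ref{lap} and \eqref{three} give
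\[
\frac1v\log\E e^{\lambda N_r}=\frac{t^2}2\,\frac{\psi_\alpha(\delta)}{\delta^2}\,\sigma_k^2+o(1)\longrightarrow\frac{\sigma^2t^2}2 .
\]
Theorem \ref{GE} completes the proof. \qed

\subsection{Proof of Theorem \ref{super}}\label{psuper}

\emph{Part 1. Order of the Laplace transform.} We show that there are $\lambda_0,K_0,c,C>0$ such that, for every initial law,
\begin{equation}\label{two}
c\,2^r|\lambda|^p\le\log\E e^{\lambda N_r}\le C\,2^r|\lambda|^p\qquad\text{if }|\lambda|\le\lambda_0\text{ and }2^r|\lambda|^p\ge K_0 .
\end{equation}
Let $\eta\in(0,1)$ be a small constant, to be fixed below. Let $k$ be the largest integer with $(2\alpha)^k|\lambda|\le\eta$. Then $(2\alpha)^k|\lambda|>\eta/2$ and $2^{-k}\asymp(|\lambda|/\eta)^p$. Once $\eta$ is fixed, we can make $k$ and $r-k$ as large as we wish by choosing $\lambda_0$ and $K_0$.

By \eqref{bounds} and Lemma \ref{AH},
\[
\log\E e^{\lambda N_r}\le\lambda^2w_{r,k}/2+|\lambda|2^{r-k}a_k\le C2^{r-k},
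\]
which is the upper bound.

For the lower bound, let $h(x)=\log\E_xe^{\lambda N_k}$. Under $\P_x$ we have $\lambda N_k=\lambda g_k(x)+\xi$, where $\xi=\lambda D_{k,k}$ and $\lambda^2w_{k,k}\le C\eta^2$. By Lemma \ref{AH}, $\|h\|\le C$, $\E_x\xi^2\le C\eta^2$ and $\E_x|\xi|^3\le C\eta^3$. Since $e^y\ge1+y+y^2/2+y^3/6$ for all real $y$, we get for small $\eta$
\[
h(x)\ge\lambda g_k(x)+\tfrac12\lambda^2\Var_x(N_k)-C\eta^3 .
\]
By (U) and (R$_\alpha$), $(\mu,Pf)=0$, and so $(\mu,g_k)=0$. For large $k$, the assumption on $\sigma_k^2$ gives $\lambda^2|\A_k|\sigma_k^2\ge c\lambda^2(2\alpha)^{2k}\ge c\eta^2/4$. We can therefore fix $\eta$ so that $(\mu,h)\ge c_1>0$ for all small $\lambda$. By \eqref{branch} with $j=r-k$ and Jensen's inequality,
\[
\log\E e^{\lambda N_r}\ge\E M_{\G_{r-k}}(h)-|\lambda|2^{r-k}\ge2^{r-k}\big(c_1-C\tau_{r-k}-|\lambda|\big).
\]
This proves \eqref{two}.

\emph{Part 2. Proof of (a).} The upper bound follows from Theorem \ref{dev}. For the lower bound, take $\lambda=(K\delta_r)^{\gamma-1}$ with $K=4/c$, where $c$ is the constant in \eqref{two}. Then $\lambda^{p-1}=K\delta_r$ and $2^r\lambda^p\asymp v_r$. The Paley--Zygmund inequality and \eqref{two} give
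\[
\P\big(e^{\lambda N_r}\ge\tfrac12\E e^{\lambda N_r}\big)\ge\frac{(\E e^{\lambda N_r})^2}{4\,\E e^{2\lambda N_r}}\ge e^{-Cv_r}.
\]
On this event, for large $r$, we have $N_r\ge\frac c2\,2^r\lambda^{p-1}\ge|\A_r|\delta_r$. The same argument applies to $-f$.

\emph{Part 3. The functions $\Lambda$ and $I$.} Let $\overline u_r$ and $\underline u_r$ be the supremum and the infimum over $x$ of $\log\E_xe^{\lambda N_r}$. By \eqref{branch} with $j=1$,
\[
\overline u_{r+1}+|\lambda|\le2(\overline u_r+|\lambda|),\qquad\underline u_{r+1}-|\lambda|\ge2(\underline u_r-|\lambda|).
\]
Hence $2^{-r}\overline u_r$ converges, and so $\Lambda$ exists. Moreover $\underline u_r-|\lambda|\le2^r(1+\kappa)\Lambda(\lambda)\le\overline u_r+|\lambda|$. Since $|\Lambda(\lambda)|\le|\lambda|$ and $|\A_r|=(1+\kappa)2^r-\kappa$, we obtain for every initial law
\begin{equation}\label{press}
\big|\log\E e^{\lambda N_r}-|\A_r|\Lambda(\lambda)\big|\le\omega_r(\lambda)+2|\lambda| .
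\end{equation}
The function $\Lambda$ is convex, and $\Lambda(\lambda)\asymp|\lambda|^p$ near $0$ by \eqref{two}. The rescaled functions
\[
\Lambda_\delta(t)=\delta^{-\gamma}\Lambda(\delta^{\gamma-1}t),\qquad I_\delta(x)=\delta^{-\gamma}I(\delta x)
\]
are Legendre transforms of each other, and $c|t|^p\le\Lambda_\delta(t)\le C|t|^p$ for $|t|\le\lambda_0\delta^{1-\gamma}$. By convexity, for bounded $x$ and small $\delta$, the supremum defining $I_\delta(x)$ is attained in a fixed compact set.

It follows that $I_\delta(\pm1)\asymp1$, that is, $I(y)\asymp|y|^\gamma$ near $0$. It also follows that every sequence $\delta\to0$ has a subsequence along which, locally uniformly,
\begin{equation}\label{sub}
\Lambda_\delta\to\Lambda_0,\qquad I_\delta\to J:=\Lambda_0^* .
\end{equation}
Here $\Lambda_0$ and $J$ are convex, with $\Lambda_0(t)\asymp|t|^p$ and $J(x)\asymp|x|^\gamma$ on $\R$.

\emph{Part 4. The exact rate under (H4).} Let $(\delta_r)$ be admissible, and restrict to a subsequence along which \eqref{sub} holds. The initial law is allowed to depend on $r$. We claim that $Z_r=\Mb_{\A_r}(f)/\delta_r$ satisfies the MDP with speed $v_r$ and rate function $J$. We do not know that $\Lambda_0$ is differentiable, so the lower bound will need the branching property.

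For fixed $j\ge0$, let $Z_{r,j}=2^jN_{r-j}/(|\A_r|\delta_r)$. By \eqref{press} and (H4), uniformly in the initial law,
\[
\log\E\exp(2^{-j}v_rtZ_{r,j})=\log\E\exp(t\delta_r^{\gamma-1}N_{r-j})=2^{-j}v_r\big(\Lambda_0(t)+o(1)\big).
\]
With $j=0$, Theorem \ref{GE} gives the upper bound. We also apply that theorem to arbitrary sequences of initial states. If $y=\Lambda_0'(t)$ at a point of differentiability $t$, we obtain for all $\epsilon>0$
\begin{equation}\label{exposed}
\liminf_r\frac{2^j}{v_r}\log\inf_x\P_x(|Z_{r,j}-y|<\epsilon)\ge-J(y).
\end{equation}

Now fix $z\in\R$ and $\epsilon>0$, and let $t$ be a subgradient of $J$ at $z$. Then $z$ belongs to the interval $[\Lambda_0'(t-),\Lambda_0'(t+)]$, on which $J$ is affine. Take the derivatives $y_1,y_2$ of $\Lambda_0$ at points of differentiability slightly to the left and to the right of $t$. They are close to the endpoints of this interval. Since $J$ is continuous, we can choose them, and a dyadic number $\theta=m2^{-j}\in[0,1]$, so that
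\[
|\theta y_1+(1-\theta)y_2-z|<\epsilon,\qquad\theta J(y_1)+(1-\theta)J(y_2)<J(z)+\epsilon .
\]
By \eqref{branch}, $Z_r$ is within $2^j/(|\A_r|\delta_r)=o(1)$ of the average of $2^j$ copies of $Z_{r,j}$. These copies start from the states $X_i$, $i\in\G_j$, and they are independent given $\F_j$. Require $m$ of them to be within $\epsilon$ of $y_1$, and the others to be within $\epsilon$ of $y_2$. Then \eqref{exposed} gives
\[
\liminf_rv_r^{-1}\log\P(|Z_r-z|<3\epsilon)\ge-J(z)-\epsilon,
\]
which proves the claim.

The function $J$ is continuous, and it is monotone on each half-line. Hence
\[
\log\P(\pm Z_r\ge1)\sim-v_rJ(\pm1)\sim-v_rI_{\delta_r}(\pm1)=-|\A_r|I(\pm\delta_r).
\]
Every subsequence has a further subsequence of this kind, and the initial laws were arbitrary. So \eqref{exact} holds uniformly.

\emph{Part 5. The converse in (b).} Suppose that \eqref{exact} holds uniformly in the initial law, with some function in place of $I$. By the symmetry $f\to-f$, it suffices to show that $\omega_r(\lambda)=o(v_r)$ for $\lambda=\delta_r^{\gamma-1}$ and every admissible sequence. Put $b=|\A_r|\delta_r$, so that $\lambda b=v_r$. We split the integral
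\[
\E_xe^{\lambda N_r}=\int_\R\lambda e^{\lambda u}\,\P_x(N_r\ge u)\,du
\]
at $\epsilon b$ and $Kb$.

The part $u\le\epsilon b$ is at most $e^{\epsilon v_r}$. By \eqref{two}, $\P_x(N_r\ge u)\le e^{Cv_r-2\lambda u}$, so the part $u\ge Kb$ is at most $1$ when $K\ge C$. For $u\in[\epsilon b,Kb]$, the hypothesis and (a) give $\P_x(N_r\ge u)\le e^{o(v_r)}\P_y(N_r\ge u)$, uniformly in $x,y,u$. Thus
\[
\E_xe^{\lambda N_r}\le e^{\epsilon v_r}+1+e^{o(v_r)}\E_ye^{\lambda N_r}.
\]
Since $\E_ye^{\lambda N_r}\ge1$ by \eqref{two}, we get $\omega_r(\lambda)\le\epsilon v_r+o(v_r)$. As $\epsilon$ is arbitrary, (H4) holds.

\emph{Part 6. Proof of (c).} Since $2\alpha>1$, the assumption implies that $(2\alpha)^{-\ell}g_\ell$ and $\tilde d_\ell=(2\alpha)^{-\ell}d_\ell$ converge uniformly. By \eqref{dec} with $k=r$,
\[
W_r:=(2\alpha)^{-r}N_r=(2\alpha)^{-r}g_r(X_1)+\sum_{q=0}^r(2\alpha)^{-q}M_{\G_q}(\tilde d_{r-q}).
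\]
The term of index $q$ converges uniformly as $r\to\infty$, and its $L^2$ norm is at most $C(2\alpha^2)^{-q/2}$, which is summable. So $W_r$ converges in $L^2$. By Lemma \ref{AH}, $\sup_r\E e^{sW_r}<\infty$ for all $s$. Hence $\E e^{sW_r}$ converges to a positive limit for all $s$.

Fix $t\neq0$ and apply \eqref{press} with $\lambda=t(2\alpha)^{-k}$ and $r=k+j$. Since $\Lambda_{\alpha^k}(t)=2^k\Lambda(\lambda)$,
\[
\Big|\Lambda_{\alpha^k}(t)-\frac{2^k}{|\A_{k+j}|}\log\E e^{t(2\alpha)^jW_{k+j}}\Big|\le2^{-j}\big(\omega_{k+j}(\lambda)+2|\lambda|\big).
\]
For fixed $j$, the second term on the left converges as $k\to\infty$. We have $2^r|\lambda|^p=2^j|t|^p$, so by (H4) the upper limit in $k$ of the right-hand side tends to $0$ as $j\to\infty$. Therefore $(\Lambda_{\alpha^k}(t))_k$ is a Cauchy sequence, and \eqref{sub} holds along the whole sequence $\delta=\alpha^k$.

Thus $2^kI(\alpha^kx)\to J(x)$ locally uniformly. This gives $J(\alpha x)=J(x)/2$. Writing $y=\alpha^kx$ with $\alpha<|x|\le1$, it also gives $I(y)\sim J(y)$. The MDP is the claim of Part 4 for $\delta_r=\alpha^{k_r}$. \qed

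\section{Classical results}\label{appB}

\begin{lemma}[Hoeffding \cite{Hoeffding}, Azuma \cite{Azuma}]\label{AH}
Let $D$ be a finite sum of martingale differences, the $j$th of which lies in a deterministic interval of length $2c_j$. Let $w=\sum c_j^2$. Then
\[
\E e^{uD}\le e^{u^2w/2}\quad(u\in\R),\qquad\P(|D|\ge y)\le2e^{-y^2/(2w)}\quad(y>0).
\]
The same bounds hold, with $w=m$, for the centered sum of a sample of size $m$ drawn without replacement from a finite list of numbers in $[-1,1]$.
\end{lemma}

\begin{theorem}[G\"artner--Ellis; {\cite[Theorem 2.3.6 and Lemma 2.3.9]{DZ}}]\label{GE}
Let $Z_n$ be random vectors in $\R^d$ and let $v_n\to\infty$. Suppose that $v_n^{-1}\log\E e^{v_n\langle t,Z_n\rangle}$ has a finite limit $\Lambda_0(t)$ for every $t$. Then the upper bound of the MDP holds with the Legendre transform $\Lambda_0^*$ as rate function. If $\Lambda_0$ is differentiable at $t$ and $y=\nabla\Lambda_0(t)$, then
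\[
\liminf v_n^{-1}\log\P(|Z_n-y|<\epsilon)\ge-\Lambda_0^*(y)\qquad\text{for all }\epsilon>0.
\]
If $\Lambda_0$ is differentiable everywhere, the full MDP holds.
\end{theorem}

\end{document}
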